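\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Normalization of rationally integrable systems: a short proof]{A short proof of the analytic normalization of rationally integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{37G05, 70K45, 34C14}
\keywords{Local normal form, torus action, rational integrability, return map}

\begin{abstract}
A theorem of Zung states that a rationally integrable analytic vector field has a convergent Poincaré--Birkhoff normalization at a singular point. The original proof glues torus actions built on infinitely many domains by means of \L ojasiewicz inequalities, and then applies an extension lemma that rests on resolution of singularities. We give a short, elementary proof. After the rescaling $x=sy$, each generator of the associated formal torus action is recovered from the return map of one convergent vector field, by one application of the implicit function theorem. The proof also shows that the first integrals need only be formal.
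\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an analytic vector field on $(\bbK^n,0)$ with $X(0)=0$, where $\bbK=\bbR$ or $\bbC$. A \textbf{\textit{Poincaré--Birkhoff normalization}} of $X$ is a coordinate system in which $X$ commutes with the semisimple part of its linear part. The Poincaré--Dulac theorem (see \cite{Bruno}) provides a formal one. More precisely, after a complex linear change of the given coordinates $x$, there are formal coordinates $z_j=x_j+(\text{higher order terms})$ such that
\begin{equation}
\label{eqn:PD}
X=X^S+X^N,\qquad X^S=\sum_{j=1}^n\lambda_jz_j\frac{\partial}{\partial z_j},\qquad [X^S,X^N]=0,
\end{equation}
and the linear part of $X^N$ is nilpotent. This is the only result on normal forms that we shall use.

Choose a basis $\gamma_1,\dots,\gamma_\tau$ of the $\bbZ$-module generated by the numbers $\lambda_j/\sqrt{-1}$, and write $\lambda_j=\sqrt{-1}\sum_\ell\gamma_\ell\rho_{\ell j}$ with $\rho_{\ell j}\in\bbZ$. Then
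\begin{equation}
\label{eqn:Z}
X^S=\sum_{\ell=1}^\tau\gamma_\ell Z_\ell,\qquad\text{where}\quad Z_\ell=\sqrt{-1}\sum_{j=1}^n\rho_{\ell j}z_j\frac{\partial}{\partial z_j}.
\end{equation}
The formal vector fields $Z_\ell$ generate the \textbf{\textit{associated torus action}} of $X$. As Zung observed \cite{Zung2002,Zung2005}, to normalize $X$ analytically it is enough to show that they converge.

Following \cite{ZungRational}, we call a function or vector field \emph{rational} if it is the quotient of an analytic one by a nonzero analytic function. \emph{Formal rational} objects are defined in the same way with formal power series.

\begin{define}
\label{def:integrable}
The vector field $X$ is \textbf{\textit{rationally integrable}} if there are rational vector fields $X_1=X,X_2,\dots,X_p$ and rational functions $F_1,\dots,F_q$, with $p\ge1$ and $p+q=n$, such that:

i) $[X_i,X_j]=0$ for all $i,j$, and $X_1\wedge\dots\wedge X_p\not\equiv0$;

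ii) $X_i(F_j)=0$ for all $i,j$, and $dF_1\wedge\dots\wedge dF_q\not\equiv0$.
\end{define}

The first assertion below is the main theorem of \cite{ZungRational} (see also the survey \cite{ZungSurvey}). The second comes from our proof at no extra cost.

\begin{thm}
\label{thm:main}
Let $X$ be an analytic vector field on $(\bbK^n,0)$, $\bbK=\bbR$ or $\bbC$, with $X(0)=0$. If $X$ is rationally integrable, then it has an analytic Poincaré--Birkhoff normalization over $\bbK$. The same holds if the $F_j$ in Definition \ref{def:integrable} are only formal rational functions.
\end{thm}

Convergence for analytically integrable Hamiltonian systems was proved by Vey \cite{Vey} and Ito \cite{Ito}, among others, under nondegeneracy or nonresonance assumptions. Zung removed these assumptions \cite{Zung2005} and treated non-Hamiltonian systems \cite{Zung2002}. Formal first integrals are allowed in the work of Stolovitch \cite{Stolovitch}, and in a variant of Zung's theorem due to Romanovski and Walcher \cite[Corollary 96]{RW}, in both cases under a small divisor condition.

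The only earlier proof of the rational case that we know of is the one in \cite{ZungRational}, which follows \cite{Zung2002,Zung2005}. For each $m$ it constructs a torus action outside a horn of order $m$ around the singular set of the system. This involves truncated normalizations, \L ojasiewicz inequalities, and projections of tori onto the level sets of the first integrals. The actions are then glued, and extended across the remaining horn by a lemma whose proof \cite[Section 4]{Zung2005} uses Hironaka's desingularization theorem.

We keep two ideas from those papers: the reduction to the torus action, and the use of the commuting flows to close up an almost periodic orbit. What changes is that we never construct a torus action. The formal action is already given, and its convergence can be tested in an arbitrarily thin cone. For this purpose one orbit and one truncation suffice. No horns, gluing or extension theorem are needed, and the only analytic tools are the holomorphic dependence of flows on parameters, the implicit function theorem and Cauchy's inequalities.

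\section{Jets and toric conservation}
\label{section:conservation}

The following lemma is an instance of Zung's toric conservation principle; see \cite[Lemma 2.1]{ZungRational} and \cite{JRZ}, and the related results of Walcher \cite{Walcher} on semi-invariants and of Kruff \cite{Kruff} on invariant ideals. We deduce it directly from the Jordan decomposition. We work over $\bbC$ and write $\cL$ for the Lie derivative.

\begin{lem}
\label{lem:conservation}
If $T$ is a formal rational function or vector field with $\cL_XT=0$, then $\cL_{Z_\ell}T=0$ for $\ell=1,\dots,\tau$.
\end{lem}

\begin{proof}
Let $J_k$ be the direct sum of the spaces of $k$-jets at $0$ of functions and of vector fields. On $J_k$ the operator $\cL_{X^S}$ is diagonal in the basis of monomials in $z$. The operator $\cL_{X^N}$ commutes with it, and is nilpotent because the linear part of $X^N$ is nilpotent and its other terms raise the degree. So $\cL_{X^S}$ is the semisimple part of $\cL_X$ on $J_k$, and is therefore a polynomial in $\cL_X$.

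On a monomial, $\cL_{X^S}$ and $\cL_{Z_\ell}$ have eigenvalues $\sum_jm_j\lambda_j$ and $\sqrt{-1}\sum_jm_j\rho_{\ell j}$ for some $m\in\bbZ^n$. The first determines the second, as $\gamma_1,\dots,\gamma_\tau$ are independent over $\bbZ$. By interpolation, $\cL_{Z_\ell}=\pi_k(\cL_X)$ on $J_k$ for some polynomial $\pi_k$.

Write $T=T'/H$, with formal $T'$ and $H$. Since $\cL_X(fT)=(\cL_Xf)\,T$ for every function $f$, we have $\pi_k(\cL_X)T'=(\pi_k(\cL_X)H)\,T$, that is,
\[
H\cdot\pi_k(\cL_X)T'=\bigl(\pi_k(\cL_X)H\bigr)\cdot T'.
\]
Hence $H\,\cL_{Z_\ell}T'$ and $Z_\ell(H)\,T'$ have the same $k$-jet for every $k$. They are therefore equal, which means that $\cL_{Z_\ell}T=0$.
\end{proof}

\section{Reduction of Theorem \ref{thm:main} to a circle action}
\label{section:reduction}

The theorem follows from a statement about one formal circle action, in which first integrals no longer appear. It is proved in Sections \ref{section:return} and \ref{section:convergence}.

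\begin{prop}
\label{prop:circle}
Let $X_1,\dots,X_p$ be commuting rational vector fields on $(\bbC^n,0)$ with $X_1\wedge\dots\wedge X_p\not\equiv0$. Let
\[
Z=\sqrt{-1}\sum_{j=1}^n\rho_jz_j\frac{\partial}{\partial z_j},\qquad\rho_j\in\bbZ,
\]
in formal coordinates $z_j=x_j+(\text{higher order terms})$. Suppose that $Z$ commutes with each $X_i$ and that $Z=\sum_i\alpha_iX_i$ with formal rational functions $\alpha_i$. Then $Z$ is convergent in the coordinates $x$.
\end{prop}

Granting this, we prove Theorem \ref{thm:main} in three steps. If the system is real, we first complexify it.

\medskip
\textbf{Step 1: The generators converge.}
Over the field of formal rational functions, the common kernel of $dF_1,\dots,dF_q$ has dimension $p$, so $X_1,\dots,X_p$ is a basis of it. By Lemma \ref{lem:conservation}, each $Z_\ell$ lies in this kernel and commutes with the $X_i$. By Proposition \ref{prop:circle}, each $Z_\ell$ converges.

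\medskip
\textbf{Step 2: Averaging.}
Let $g_\theta$ be the time-one flow of $\sum_\ell\theta_\ell Z_\ell$, $\theta\in\bbR^\tau$, and let $A_\theta$ be its linear part. The germ $g_\theta$ is $2\pi$-periodic in each $\theta_\ell$, because its Taylor series is. Bochner's average \cite{Bochner}
\[
\phi=(2\pi)^{-\tau}\int_{[0,2\pi]^\tau}A_{-\theta}\circ g_\theta\,d\theta
\]
is analytic, is tangent to the identity, and satisfies $\phi\circ g_\theta=A_\theta\circ\phi$. Differentiating in $\theta$ and using \eqref{eqn:Z}, we get
\begin{equation}
\label{eqn:linear}
X^S(\phi)=S\phi,
\end{equation}
where $S$ is the semisimple part of the matrix $DX(0)$. In the coordinates $\phi$, the field $X^S$ is thus the semisimple part of the linear part of $X$. Since $[X^S,X]=0$, these coordinates normalize $X$.

\medskip
\textbf{Step 3: The real case.}
If $X$ is real, write \eqref{eqn:linear} in the original real coordinates. The matrix $S$ is real. So is $X^S$, being the semisimple part of the real operator $X$ on each space of jets of functions. Replacing the Taylor coefficients of $\phi$ by their real parts therefore gives a real analytic solution of \eqref{eqn:linear} tangent to the identity. It is a real normalization.

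\section{A convergent vector field and its return map}
\label{section:return}

We now prove Proposition \ref{prop:circle}. The idea is to truncate the coefficients of $Z$ in the frame $X_1,\dots,X_p$. The orbits of the truncated field do not close up, and the gap measures the part that was cut off.

\medskip
\textbf{Rescaling.}
Write $X_i=X_i'/H$ with $X_i'$ and $H$ analytic. After permuting the coordinates we may assume that
\[
\Delta=\det\bigl(X_i'(x_j)\bigr)_{1\le i,j\le p}\not\equiv0.
\]
By Cramer's rule, $\Delta\alpha_i\in\bbC[[x]]$. Moreover $X_j(\alpha_i)=0$ for all $i,j$, because $0=[X_j,Z]=\sum_iX_j(\alpha_i)X_i$.

Let $P$ be the lowest nonzero homogeneous part of $H\Delta$, and put
\[
U=\{y\in\bbC^n: P(y)\ne0\},\qquad L=\sqrt{-1}\sum_{j=1}^n\rho_jy_j\frac{\partial}{\partial y_j}.
\]
\emph{The set $U$ contains a whole real-time orbit of $L$.} Indeed, for $y\in U$ the Laurent polynomial $\zeta\mapsto P(\zeta^{\rho_1}y_1,\dots,\zeta^{\rho_n}y_n)$ is nonzero at $\zeta=1$. It therefore has no zero on some circle $|\zeta|=r>0$, and the image of this circle is such an orbit. Fix a point $y^0$ on it.

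Let $\cR$ be the ring of formal series $f=\sum_{k\ge k_0}s^kf_k(y)$, with $k_0\in\bbZ$ and $f_k$ holomorphic on $U$. We write $f=O(s^k)$ if $f$ has no terms of degree less than $k$ in $s$. We call such a series \emph{convergent at $y$} if its product with some power of $s$ is the expansion of a function holomorphic near $(0,y)$.

Substitute $x=sy$ and $\partial/\partial x_j=s^{-1}\partial/\partial y_j$, keeping the same names for all functions and vector fields. Here $s$ is a parameter, killed by all our vector fields, and all the relations above are preserved. Each of $H$ and $\Delta$ becomes a power of $s$ times a function that is holomorphic and nonzero near $\{0\}\times U$. Hence $\alpha_i\in\cR$, and for a large integer $\kappa$ the vector fields
\[
Y_i=s^\kappa X_i
\]
are holomorphic in $(s,y)$ near $\{0\}\times U$. They commute with each other and with $Z$. With $a_i=s^{-\kappa}\alpha_i\in\cR$ we have
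\begin{equation}
\label{eqn:frame}
Z=\sum_{i=1}^pa_iY_i=L+O(s),\qquad Y_j(a_i)=0.
\end{equation}
Let $M$ be the $p\times p$ matrix with entries $M_{ji}=Y_i(y_j)$. Its determinant is $s^{p(\kappa-1)}\Delta/H^p$. So there is an integer $d\ge0$ such that $s^dM^{-1}$ is holomorphic near $\{0\}\times U$.

\medskip
\textbf{Truncation.}
Let $b_i$ be the finite sum of the terms of $a_i$ of degree at most $d+1$ in $s$, and let $c_i=b_i-a_i=O(s^{d+2})$. Define
\begin{equation}
\label{eqn:W}
W=\sum_{i=1}^pb_iY_i=Z+\sum_{i=1}^pc_iY_i.
\end{equation}
The first expression shows that $W$ is convergent at every point of $U$, and the second that $W=L+O(s)$. Thus $W$ is holomorphic near $\{0\}\times U$, and equals $L$ at $s=0$. By the choice of $y^0$, its flow $\psi_t(s,y)$ is defined for $0\le t\le2\pi$, for small $s$, and for $y$ in a ball $B$ around $y^0$. It is holomorphic in $(s,y)$, and $\psi_t(0,y)\in U$.

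For $f=\sum s^kf_k\in\cR$, define the series $f\circ\psi_t$ by expanding each $f_k(\psi_t(s,y))$ in powers of $s$. Its coefficients are smooth in $t$ and holomorphic in $y\in B$. This operation is a ring homomorphism, fixes $s$, does not lower the order in $s$, and satisfies
\[
\frac{d}{dt}(f\circ\psi_t)=(Wf)\circ\psi_t.
\]
(Modulo any power of $s$, these are statements about convergent series.) Now put
\[
u_i(t)=\int_t^{2\pi}c_i\circ\psi_r\,dr=O(s^{d+2}),\qquad w_i=u_i(0).
\]
By \eqref{eqn:frame} and \eqref{eqn:W} we have $W(a_i)=0$. Hence $a_i\circ\psi_t=a_i$, and
\begin{equation}
\label{eqn:period}
2\pi a_i=\int_0^{2\pi}b_i\circ\psi_t\,dt-w_i.
\end{equation}
The integral is convergent at $y^0$. To control $w=(w_1,\dots,w_p)$, we show that it solves an analytic equation.

\medskip
\textbf{The return map.}
For small $\eta\in\bbC^p$, let $\Phi(\eta,s,y)$ be the time-one flow of $\sum_i\eta_iY_i$. It is holomorphic near $(0,0,y^0)$. Since the $Y_i$ commute, the Taylor series in $\eta$ of its components are
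\begin{equation}
\label{eqn:Lie}
\Phi_j(\eta,s,y)=\sum_{m\in\bbZ_{\ge0}^p}\frac{\eta^m}{m!}\,Y^m(y_j),\qquad Y^m=Y_1^{m_1}\cdots Y_p^{m_p}.
\end{equation}

\begin{lem}
\label{lem:return}
We have $\psi_{2\pi}(s,y)=\Phi(w,s,y)$ as formal series in $s$, for $y$ near $y^0$.
\end{lem}

\begin{proof}
For $f\in\cR$, set
\[
E_t(f)=\sum_{m}\frac{u(t)^m}{m!}\,(Y^mf)\circ\psi_t.
\]
Since $u=O(s)$ and the $Y_i$ have no pole in $s$, each power of $s$ receives only finitely many contributions. The map $E_t$ is linear, commutes with multiplication by $s$, and does not lower the order in $s$. Differentiate in $t$, using $\dot u_i=-c_i\circ\psi_t$, then \eqref{eqn:W}, and the fact that $Z,Y_1,\dots,Y_p$ commute:
\[
\frac{d}{dt}E_t(f)=\sum_m\frac{u(t)^m}{m!}\Bigl(\bigl(W-\sum_ic_iY_i\bigr)Y^mf\Bigr)\circ\psi_t=E_t(Zf).
\]
If $f$ is a monomial in $z_1,\dots,z_n$, then $Zf=\sqrt{-1}\,kf$ for an integer $k$. So $E_t(f)=e^{\sqrt{-1}\,kt}E_0(f)$, and $E_{2\pi}(f)=E_0(f)$. Now $sy_j=x_j$ is a formal power series in $z_1,\dots,z_n$, and these are $O(s)$. It follows that $E_{2\pi}(y_j)=E_0(y_j)$. The left side is $y_j\circ\psi_{2\pi}$, because $u(2\pi)=0$. The right side is $\Phi_j(w,s,y)$, by \eqref{eqn:Lie}.
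\end{proof}

\section{Convergence of the circle action}
\label{section:convergence}

We solve the equation of Lemma \ref{lem:return} by rescaling the unknown, as in Hensel's lemma and Tougeron's implicit function theorem \cite{Tougeron}.

\begin{lem}
\label{lem:w}
The series $w_1,\dots,w_p$ are convergent at $y^0$.
\end{lem}

\begin{proof}
By \eqref{eqn:Lie}, the first $p$ components of the identity in Lemma \ref{lem:return} read
\[
Mw+Q(w,s,y)=G(s,y).
\]
Here $G$ consists of the first $p$ components of $\psi_{2\pi}(s,y)-y$, and $Q(\eta,s,y)$ is holomorphic near $(0,0,y^0)$ and of order at least $2$ in $\eta$. Write $w=s^{d+1}v$, so that $v=O(s)$, and multiply by $s^{-d-1}M^{-1}$. We obtain
\begin{equation}
\label{eqn:IFT}
v+s\,R(v,s,y)=h(s,y),
\end{equation}
where
\[
R(\eta,s,y)=(s^dM^{-1})\cdot\frac{Q(s^{d+1}\eta,s,y)}{s^{2d+2}},\qquad h=s^{-d-1}M^{-1}G.
\]
Both factors of $R$ are holomorphic near $(0,0,y^0)$. The series $h$ is convergent at $y^0$ by its definition, and is $O(s)$ by \eqref{eqn:IFT}. So $h$ is holomorphic near $(0,y^0)$ and vanishes at $s=0$.

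By the implicit function theorem, \eqref{eqn:IFT} has a holomorphic solution near $(0,y^0)$ that vanishes at $s=0$. It has only one formal solution that is $O(s)$, since it expresses each coefficient of such a solution in terms of the preceding ones. Hence $v$ is the holomorphic solution.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:circle}]
By Lemma \ref{lem:w} and \eqref{eqn:period}, the $a_i$ are convergent at $y^0$. By \eqref{eqn:frame}, so are the components of $Z$. Fix $j$, and decompose the formal series $Z(x_j)=\sum_{k\ge1}f_k(x)$ into homogeneous polynomials of degree $k$. We have shown that $\sum_ks^kf_k(y)$ is holomorphic near $(0,y^0)$. Cauchy's inequalities in $s$ give $C,\delta>0$ such that
\[
|f_k(y)|\le C^k\qquad\text{for }\|y-y^0\|\le\delta\text{ and all }k\ge1.
\]
For $\|\xi\|\le\delta$, the number $f_k(\xi)$ is the coefficient of $\zeta^k$ in the polynomial $f_k(y^0+\zeta\xi)$. Cauchy's inequality on $|\zeta|=1$ gives $|f_k(\xi)|\le C^k$. By homogeneity, $\sum_kf_k(x)$ converges uniformly for $\|x\|\le\delta/(2C)$. Thus $Z$ is convergent, which proves Proposition \ref{prop:circle} and with it Theorem \ref{thm:main}.
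\end{proof}

\section{Final remarks}

The use of lowest order homogeneous parts to control a degenerate determinant goes back at least to Ito \cite{Ito}, and the last step above is a classical convergence test of Hartogs type. We never need the lowest order parts of the $X_i$ to be independent: their degeneracy only affects the integer $d$, which fixes the order of the truncation.

The first integrals served only to place the $Z_\ell$ in the span of $X_1,\dots,X_p$, and this is why they may be formal. On the other hand, the $X_i$ cannot be allowed to be formal, and the $F_j$ cannot be allowed to be Darboux functions (products of complex powers of analytic functions), a case left open in \cite{ZungRational}. A small divisor example of classical type shows both. For an irrational $\omega>0$, let
\[
X=(1-x_1)(1-x_2)\Bigl(x_1\frac{\partial}{\partial x_1}-\omega x_2\frac{\partial}{\partial x_2}\Bigr),\qquad
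f=\sum_{\substack{j,k\ge0\\ j+k>0}}\frac{x_1^jx_2^k}{j-\omega k}.
\]
Then $x_1^\omega x_2$ is a Darboux first integral. The field $X$ is linear in the formal coordinates $z_1=x_1e^{f}$, $z_2=x_2e^{-\omega f}$, and so it commutes with the formal field $z_1\,\partial/\partial z_1$. As there are no resonances, an analytic normalization would give a nonzero convergent solution of $X(g)=g$, and every formal solution is a constant multiple of $z_1$. But $f$, and hence $z_1$, diverges if $|j-\omega k|<e^{-k^2}$ for infinitely many pairs $(j,k)$.

\end{document}
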